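\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\av}[1]{\left\langle #1\right\rangle_\phi}
\newcommand{\bv}[1]{\mathbf{#1}}

\begin{document}

\begin{center}
{\large\bf Direct photoproduction of jets\\ to all orders in the twist expansion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider dijet production by real photons at small $x$, at leading order in
$\alpha_s$ and with any number of eikonal scatterings. To all orders in the
twist expansion, the amplitude is holomorphic in the relative transverse
momentum of the jets. As a result, one azimuthal harmonic of the cross section
for linearly polarised photons measures the linearly polarised gluon
distribution with no kinematic or genuine twist correction at any order. All
lower harmonics of the polarised term vanish. For unpolarised photons, the
geometric mean over azimuth bounds the unpolarised gluon distribution from
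above, with equality in $k_T$-factorisation, and measurements at several dijet
masses give alternating upper and lower bounds. No model of the target and no
large-$N_c$ limit is used. The only remainder comes from both partons scattering
through the hard scale. We bound it in general and calculate its leading term
for a target with a Coulomb tail.
\end{abstract}

Forshaw and Roberts \cite{FR} studied direct-photon dijets in the
$k_T$-factorisation prescription \cite{kT}. Using a model for the unintegrated
gluon distribution, they found that the gluon's transverse momentum decorrelates
the jets in azimuth and moves the cross section by about 20\% from its collinear
value. They concluded that a gluon density extracted from such data depends on
the process. In this letter we show that the azimuthal distribution contains a
quantity from which these corrections cancel. The multiple-scattering
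corrections that $k_T$-factorisation omits cancel from it as well.

Multiple scattering is known to spoil linear $k_T$-factorisation for dijets
\cite{NSZZ}. If the jet imbalance $k$ and the saturation scale $Q_s$ are small
compared with the relative momentum $P$, the cross section factorises in terms
of transverse momentum dependent (TMD) gluon distributions of the
Weizs\"acker-Williams type \cite{DMXY,MZ}. Schematically,
\begin{equation}
d\sigma = d\sigma_{\rm TMD} + O(k/P) + O(Q_s/P).
\label{scheme}
\end{equation}
The powers of $k/P$ are called kinematic twists, and they are summed by the
`improved TMD' formula \cite{ITMD,ABK}. The powers of $Q_s/P$ are the genuine
twists. They have been written in terms of three- and four-gluon operators
\cite{AB}, expanded to low orders \cite{DS,tw3} and evaluated numerically in a
Gaussian model \cite{BMSS}; ref.\cite{CS} is a recent review. We know of no
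earlier all-order result on their cancellation, or on their sign, in a measured
distribution. We shall obtain one of each.

Let the quark and antiquark be massless, with fractions $z$ and $\bar z=1-z$ of
the photon momentum. We write transverse vectors as complex numbers,
$p=p^1+ip^2$, and use bold type when a real vector is meant. The jet momenta are
\begin{equation}
p_1=P+zk,\qquad p_2=-P+\bar zk,\qquad P=Re^{i\phi},\qquad k=|k|e^{i\phi_k}.
\end{equation}
Throughout we take $k\ne0$ and
\begin{equation}
R>\max(z,\bar z)\,|k| .
\label{region}
\end{equation}
We do not otherwise need $|k|\ll R$. An average over $\phi$ at fixed $R$, $k$ and
$z$ is denoted by $\av{\dots}$. It holds fixed both the dijet mass and the gluon
momentum fraction $x=(R^2/z\bar z+|k|^2)/s_{\gamma p}$.

The target is an ensemble of Wilson lines $V(\bv x)\in SU(N_c)$, equal to unity
outside a bounded region and statistically invariant under rotations and
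reflections. For matrices $X$ and $Y$ that depend on $V$ we define
\begin{equation}
(X,Y)=\frac{2}{\alpha_s(2\pi)^4}\,\langle {\rm Tr}\,XY^\dagger\rangle_{\rm target},
\qquad \|X\|^2=(X,X).
\end{equation}
This is a positive scalar product, antilinear in $Y$.

The leading-order eikonal amplitude is the Fourier transform of
$(\bv r/\bv r^2)\,[V(\bv x)V^\dagger(\bv y)-1]$, where $\bv r=\bv x-\bv y$
\cite{DMXY}. We use eqs.(3.24), (3.28) and (3.33) of ref.\cite{BMSS} at $Q^2=0$.
Up to a constant factor, the transform is
\begin{equation}
\bv M(P)=\int d^2l\;\rho(l)\,\frac{\bv P-\bv l}{(\bv P-\bv l)^2},\qquad
\rho(l)=\frac{\widetilde V(q_1)\,\widetilde{V^\dagger}(q_2)}{(2\pi)^2}.
\label{amp}
\end{equation}
Here $\widetilde V(q)=\int d^2x\,e^{-i\bv q\cdot\bv x}V(\bv x)$, and
$q_1=zk+l$ and $q_2=\bar zk-l$ are the momenta received by the two partons.
Thus $\bv M$ is the two-dimensional electrostatic field of a charge density
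$\rho$. This form was used in ref.\cite{HHPTT} to invert the exclusive
diffractive amplitude, where $\rho$ is averaged before squaring. We apply it to
each configuration separately. Since $VV^\dagger=1$ and $k\neq0$, the total
charge vanishes:
\begin{equation}
\int d^2l\,\rho(l)=0 .
\label{neutral}
\end{equation}
The two helicity components of the field are
\begin{equation}
M_+=M^1-iM^2=\int\frac{d^2l\,\rho(l)}{P-l},\qquad
M_-=M^1+iM^2=\int\frac{d^2l\,\rho(l)}{P^*-l^*}.
\label{Mpm}
\end{equation}

For a photon polarised along a real unit vector $\bv e$, the amplitude with
quark helicity $\pm$ is proportional to
$(z-\bar z)\,\bv e\cdot\bv M\pm i\,\bv e\times\bv M$. Squaring and summing, we
find for a degree of linear polarisation $\epsilon$ at azimuth $\psi$
\begin{equation}
\frac{d\sigma}{dz\,d^2P\,d^2k}=\alpha\alpha_se_q^2
\left[(z^2+\bar z^2)\,U-2\epsilon z\bar z\,{\rm Re}\,(e^{2i\psi}L)\right],
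\label{xsec}
\end{equation}
where
\begin{equation}
U=\tfrac12\left(\|M_+\|^2+\|M_-\|^2\right),\qquad L=(M_+,M_-).
\end{equation}
Both $U$ and the complex number $L$ are measurable. In $ep$ collisions with a
tagged electron, $\psi$ is the azimuth of the lepton plane and
$\epsilon=2(1-y)/[1+(1-y)^2]$, with $y$ the inelasticity.

The Weizs\"acker-Williams distributions are built from the dipole moment of the
charge,
\begin{equation}
\bv a=\int d^2l\;\bv q_1\,\rho(l)
=\int d^2x\,e^{-i\bv k\cdot\bv x}\,(-i\nabla V)V^\dagger .
\end{equation}
With $a_\pm=a^1\pm ia^2$, the usual definitions \cite{DMXY,MZ} of the unpolarised
distribution $f$ and the linearly polarised distribution $h$ become
\begin{equation}
f=\tfrac12\left(\|a_+\|^2+\|a_-\|^2\right),\qquad h\,e^{2i\phi_k}=(a_+,a_-).
\label{fh}
\end{equation}
They obey the positivity bound $|h|\le f$ \cite{MR}. The function $\Phi(x,k_T^2)$
of ref.\cite{FR} corresponds to $\pi f$.

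Now $p_1+p_2=q_1+q_2$ and $p_1-q_1=P-l$, so that
\begin{equation}
p_1p_2-q_1q_2=(P-l)(p_2-q_1).
\end{equation}
We insert this in eq.(\ref{Mpm}), and the term in $p_2$ drops out by
eq.(\ref{neutral}). The result is exact:
\begin{align}
T_+&\equiv-p_1p_2\,M_+=a_++\int\frac{d^2l\,\omega_+(l)}{P-l},
&\omega_+&=-q_1q_2\,\rho,\nonumber\\
T_-&\equiv-p_1^*p_2^*\,M_-=a_-+\int\frac{d^2l\,\omega_-(l)}{P^*-l^*},
&\omega_-&=-q_1^*q_2^*\,\rho .
\label{T}
\end{align}
This is a real-photon form of the separation into one- and two-gluon amplitudes
made in ref.\cite{AB}. The factors $q_1q_2$ remove the delta functions in $\rho$
that describe an unscattered parton, so $\omega_\pm$ are ordinary functions. In
these terms
\begin{equation}
W\equiv|p_1p_2|^2\,U=\tfrac12\left(\|T_+\|^2+\|T_-\|^2\right),\qquad
L=\frac{(T_+,T_-)}{(p_1p_2)^2}.
\label{WL}
\end{equation}
Dropping the integrals in eq.(\ref{T}) gives the improved TMD formula,
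\begin{equation}
U=\frac{f}{|p_1p_2|^2},\qquad L=\frac{h\,e^{2i\phi_k}}{(p_1p_2)^2}.
\label{itmd}
\end{equation}
For single gluon exchange $\bv a$ is parallel to $\bv k$, so that $h=f$. We then
recover $k_T$-factorisation with the gluon polarised along $\bv k$ \cite{kT}. The
further limit $p_1p_2\to-P^2$ gives the TMD formula. All genuine twists reside in
the integrals of eq.(\ref{T}).

Before going on we must say what is assumed about large momentum transfers. We
require, for some $\delta>0$,
\begin{equation}
\|\omega_\pm(l)\|\le C\,(1+|l|)^{-1-\delta}.
\label{hyp}
\end{equation}
We call the target {\em soft} if this holds for every $\delta$. That is so if $V$
is smooth and each $\int d^2x\,|\partial^nV|$, $n\ge1$, has a finite fourth
moment. The field may be arbitrarily strong. This is the setting in which the
operators of every twist have finite matrix elements, and it is what we mean by
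a statement `to all orders in the twist expansion'. We write $O(R^{-\infty})$ for
terms that fall faster than any power of $R$ at fixed $k$ and $z$. A Coulomb
tail, $\widetilde V\sim1/|q|^2$, corresponds to $\delta=1$ and is treated
separately below.

Choose a scale $\Lambda\le R$ and write $T_\pm=S_\pm+X_\pm$, where $X_\pm$ is the
part of the integral in eq.(\ref{T}) with $|l|>\Lambda$. In $X_\pm$ {\em both}
partons receive a momentum of at least $\Lambda-\max(z,\bar z)|k|$. We measure
its size by
\begin{equation}
\eta=\sup_{|P|\ge\Lambda}\left[\tfrac12\left(\|X_+\|^2+\|X_-\|^2\right)\right]^{1/2}
\le 2\pi C\left(1+\frac2\delta\right)\Lambda^{-\delta}.
\label{eta}
\end{equation}
To obtain the bound, take the norm inside the integral. The region
$|P-l|<\Lambda$ gives at most $2\pi C\Lambda^{-\delta}$. In the rest, use
$|l|^{-1-\delta}|P-l|^{-1}\le|l|^{-2-\delta}+|P-l|^{-2-\delta}$.

The other part is continuous for $|P|\ge\Lambda$, and for $|P|>\Lambda$ it has
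the convergent expansion
\begin{equation}
S_+=\sum_{n\ge0}\frac{b_n^+}{P^n},\qquad
S_-=\sum_{n\ge0}\frac{b_n^-}{P^{*n}},\qquad b_0^\pm=a_\pm .
\label{S}
\end{equation}
For $n\geq1$, $b_n^+=\int_{|l|<\Lambda}d^2l\,l^{n-1}\omega_+$, and $b_n^-$ is the
same with $l^*$ and $\omega_-$. The essential point is that $S_+$ does not depend
on $P^*$, nor $S_-$ on $P$. Note also that the leading coefficient is the full
dipole moment, whatever the value of $\Lambda$.

We look first at the polarised cross section, whose harmonics we define by
$L_m=\av{e^{im\phi}L}$. Take $\Lambda=R$. We shall show that
\begin{equation}
\left|R^4L_4-h\,e^{2i\phi_k}\right|\le\Delta,\qquad
R^4|L_m|\le\Delta\quad\mbox{for every integer }m\le3,
\label{res1}
\end{equation}
where
\begin{equation}
\Delta=R^4\av{\frac{\eta\,(2\sqrt W+\eta)}{|p_1p_2|^2}} .
\end{equation}

The scalar product is antilinear in its second argument, so $(S_+,S_-)$ is a
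holomorphic function of $P$ for $|P|>R$. By eq.(\ref{region}), $p_1p_2$ has no
zero in $|P|\ge R$. The function
\begin{equation}
P^4L^S(P),\qquad L^S\equiv\frac{(S_+,S_-)}{(p_1p_2)^2},
\end{equation}
is therefore holomorphic outside the circle and continuous up to it. At infinity
it takes the value $(a_+,a_-)$. Hence $L^S=\sum_{m\ge4}c_mP^{-m}$ with
$c_4=he^{2i\phi_k}$. By Cauchy's theorem, the harmonics of $L^S$ on the circle
are $c_m/R^m$ for $m\ge4$ and zero otherwise. The difference from the full cross
section is
\begin{equation}
(p_1p_2)^2(L-L^S)=(X_+,T_-)+(T_+,X_-)-(X_+,X_-).
\end{equation}
By the Cauchy-Schwarz inequality its modulus is at most $2\eta\sqrt W+\eta^2$.
Averaging over $\phi$ gives eq.(\ref{res1}).

As $R\to\infty$, $W$ is bounded and so $\Delta=O(R^{-\delta})$. For a soft target
eqs.(\ref{xsec}) and (\ref{res1}) thus give our main result,
\begin{equation}
\int\frac{d\psi}{2\pi}\frac{d\phi}{2\pi}\,
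\cos(4\phi-2\phi_k-2\psi)\,\frac{d\sigma}{dz\,d^2P\,d^2k}
=-\alpha\alpha_se_q^2\,\epsilon z\bar z\,\frac{h(x,|k|)}{R^4}+O(R^{-\infty}).
\label{main}
\end{equation}
This modulation was found at leading power in ref.\cite{Pisano}, where it is the
term $B_2'$. Eq.(\ref{main}) says that both series in eq.(\ref{scheme}) leave it
unchanged, at every order and for any $N_c$.

The same argument sorts the remaining twists by harmonic. For a soft target,
extending the integral for each $b_n^\pm$ to the whole plane changes it by
$O(R^{-\infty})$. The coefficients $c_m$ then become those of the formal
multipole expansion of eq.(\ref{Mpm}), and for $m\geq 4$
\begin{equation}
L_m=\frac1{R^m}\sum_{n=1}^{m-3}(\mu_n^+,\mu_{m-2-n}^-)+O(R^{-\infty}),
\label{single}
\end{equation}
where $\mu_n^+=\int d^2l\,l^n\rho$ and $\mu_n^-=\int d^2l\,l^{*n}\rho$. Each
harmonic is a single power of $R$. A given order of the twist expansion can
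therefore be isolated by an angular projection at one value of the dijet mass.

We turn now to unpolarised photons. Here the genuine twists do not cancel, but
their sign is fixed. With $\Lambda=R$ we shall show that
\begin{equation}
\sqrt f\;\le\;\exp\av{\ln\,(\sqrt W+\eta)} .
\label{res2}
\end{equation}
We may assume $f>0$. Let $W_S=\frac12(\|S_+\|^2+\|S_-\|^2)$ and consider
\begin{equation}
g(P)=\frac{(S_+,a_+)+(a_-,S_-)}{2\sqrt f}.
\end{equation}
This function is holomorphic for $|P|>R$, continuous up to the circle, and equal
to $\sqrt f$ at infinity. Jensen's formula in the variable $1/P$ gives
$\ln\sqrt f\le\av{\ln|g|}$. The Cauchy-Schwarz and triangle inequalities give
$|g|\le\sqrt{W_S}\le\sqrt W+\eta$, and eq.(\ref{res2}) follows. The argument is
the one behind Szeg\H{o}'s inequality for functions holomorphic in a disc.

The kinematic weight in $W$ now disappears. The zeros of $p_1p_2$ lie inside the
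circle, so $\av{\ln|p_1p_2|^2}=\ln R^4$. For a soft target $W\to f$ uniformly in
$\phi$, and we can combine eqs.(\ref{res1}) and (\ref{res2}) with $|h|\le f$ to
obtain
\begin{equation}
R^4\,|L_4|\;\le\;f(x,|k|)\;\le\;R^4\exp\av{\ln U},
\label{bracket}
\end{equation}
up to $O(R^{-\infty})$. The gluon distribution is enclosed between two numbers
measured at the same kinematic point. The upper one is the geometric mean of the
cross section over azimuth.

Neither bound can be improved by a constant factor. By eq.(\ref{itmd}), the upper
bound is an exact equality in the improved TMD formula, and both are exact
equalities in $k_T$-factorisation. This holds for any gluon distribution and
throughout the region (\ref{region}). In the regime considered in ref.\cite{FR},
either measurement therefore returns $\Phi/\pi$ with no correction from the
off-shell matrix element.

Lower bounds can also be had without polarisation. Applying Parseval's theorem
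to eq.(\ref{S}) gives
\begin{equation}
\av{W_S}=f+\sum_{n\ge1}\frac{H_n}{R^{2n}},\qquad
H_n=\tfrac12\left(\|b_n^+\|^2+\|b_n^-\|^2\right)\ge0,
\label{pos}
\end{equation}
and $\av{W}^{1/2}$ differs from $\av{W_S}^{1/2}$ by at most $\eta$. All
interference between different orders has gone, and every genuine twist increases
$\av W$. For example, as $\Lambda\to\infty$, $b_1^\pm$ is the Fourier transform
of $A_\pm^2$, where $A_\pm=-i[(\partial_1\pm i\partial_2)V]V^\dagger$. Thus $H_1$
is a four-gluon correlator of definite sign.

Suppose that $F_i=\av W$ is measured at $R_1<\dots<R_n$, with the same $z$ and
$k$, and with the photon energy chosen to keep $x$ fixed. Let $f_n$ be the value
at $u=0$ of the polynomial of degree $n-1$ through the points
$(u_i,F_i)$, where $u_i=R_i^{-2}$. Take $\Lambda=R_1/2$, and let $F(u)$ be the
series (\ref{pos}) as a function of $u=R^{-2}$. The error in interpolating $F$
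and evaluating at $u=0$ is $(-1)^nu_1\cdots u_n\,F^{(n)}(\xi)/n!$ for some
$0<\xi<u_1$. Every derivative of $F$ is non-negative. For a soft target, with the
$R_i$ in fixed ratios, we conclude that
\begin{equation}
f\le f_n\quad(n\mbox{ odd}),\qquad f\ge f_n\quad(n\mbox{ even}),\qquad
f-f_n=O(R_1^{-2n}),
\label{alt}
\end{equation}
the inequalities holding up to $O(R_1^{-\infty})$. In particular,
$(R_2^2F_2-R_1^2F_1)/(R_2^2-R_1^2)\le f\le F_2$.

The unpolarised results extend to forward dijets in proton-nucleus collisions.
For every massless $1\to2$ channel, the amplitude given in eq.(3.1) of
ref.\cite{ABK} has the form (\ref{amp}). The density $\rho$ then contains Wilson
lines in the appropriate representations. It also contains a point charge at
$l=0$, from scattering before the splitting, which ensures eq.(\ref{neutral}).
The identity $P^2/(P-l)=P+l+l^2/(P-l)$ gives
\begin{equation}
P^2M_+=\mu_1^++\int\frac{d^2l\;l^2\rho(l)}{P-l},
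\end{equation}
and similarly for $M_-$. The remaining point charges, at $l=-zk$ and $l=\bar zk$,
lie inside the circle, and we assume eq.(\ref{hyp}) for the regular part of
$l^2\rho$. The proofs of eqs.(\ref{res2}), (\ref{pos}) and (\ref{alt}) then apply
with $W=R^4U$ and with $\mu_1^\pm$ in place of $a_\pm$. In each channel, to all
orders in the twist expansion, the geometric mean of the cross section is at
least its leading-power TMD value.

A real target is not soft, because perturbative gluon exchange has a Coulomb
tail. For $\delta=1$ the bound (\ref{eta}) is too crude to be useful. We
therefore find the leading effect of the tail in the McLerran-Venugopalan model
of a large nucleus \cite{MV}. This is an asymptotic calculation within a model,
and nothing above depends on it. The model is Gaussian, with
\begin{equation}
\frac1{N_c}\langle{\rm Tr}\,V(\bv x)V^\dagger(\bv y)\rangle=e^{-\Gamma(\bv r)},
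\qquad \Gamma(\bv r)=\int d^2q\,\varphi(q)\,(1-e^{i\bv q\cdot\bv r}),
\end{equation}
and $\varphi=Q_0^2/\pi|q|^4$ at large $|q|$. The mean number of exchanges harder
than $R$ is $\tau=Q_0^2/R^2$, while
$Q_s^2\simeq Q_0^2\ln(Q_s^2/\Lambda_{QCD}^2)$.

At fixed $k$, large $R$ selects small dipole sizes $\bv r$ and $\bv r'$ in the
amplitude and its conjugate. Terms polynomial in these sizes give the twist
series already treated, so we need the lowest term that is not polynomial. We
follow the colour state of the pair through the nucleus, as in
refs.\cite{NSZZ,DMXY}. To first order in $\bv r'$ there is exactly one transition
from singlet to octet, at a fractional depth $t$. Before it, the attenuation rate
is $\Gamma(\bv r)$. After it, the rate is that of a $q\bar qg$ singlet with the
gluon at the position $\bv b'$ of the conjugate dipole. The weight of the
transition is fixed by single scattering. The correlator of the factors
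$VV^\dagger-1$ in the amplitude and its conjugate is therefore
\begin{multline}
N_c\int_0^1dt\;\bv r'\cdot\left[\nabla\Gamma(\bv x-\bv b')-\nabla\Gamma(\bv y-\bv b')\right]\\
\times\exp\left\{-s(t)\,\Gamma(\bv r)
-\frac{(1-t)N_c}{2C_F}\left[\Gamma(\bv x-\bv b')+\Gamma(\bv y-\bv b')\right]\right\},
\end{multline}
where $s(t)=t-(1-t)/(N_c^2-1)$.

The term linear in $\bv r$ gives $f=\int dt\,f_t$ and $h=\int dt\,h_t$. Here
$f_t$ and $h_t$ are the components of the Fourier transform of
$\partial_i\partial_j\Gamma\,\exp[-(1-t)N_c\Gamma/C_F]$. This transform is the
convolution of $q^iq^j\varphi$ with a probability distribution, so
$|h_t|\le f_t$. The lowest non-polynomial term multiplies the linear one by
$-s\,\Gamma(\bv r)$, and there is a like term in $\bv r'$. The angular average of
$1/(P-q)$ is $\theta(R-|q|)/P$, so the effect is to replace the wave function
$1/P$ by $(1-s\tau)/P$. At each $t$ the leading amplitude becomes
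\begin{equation}
M_+=-\left(a_+\frac{\partial}{\partial P}+a_-\frac{\partial}{\partial P^*}\right)
\frac{1-s\tau}{P}=\frac{(1-2s\tau)\,a_+}{P^2}-\frac{s\tau\,a_-}{R^2},
\end{equation}
and similarly for $M_-$. Let $\hat f=\int dt\,sf_t$ and $\hat h=\int dt\,sh_t$.
Through order $1/R^2$ we find
\begin{align}
R^4e^{-2i\phi_k}L_4&=h-4\tau\hat h,\qquad\qquad R^4L_2=-2\tau\hat f,\nonumber\\
\av W&=f+H_1/R^2-4\tau\hat f .
\label{tail}
\end{align}
As a check, a photon virtuality $Q^2$ and a quark mass $m_q$ modify the wave
function in the same way, with $s\tau\to(z\bar zQ^2+m_q^2)/R^2$. The first line
then agrees with the expansion of eqs.(28) and (37) of ref.\cite{Pisano}.

Since $|s|\le1$, the leading correction to $h$ in eq.(\ref{main}) is at most
$4\tau f$ in magnitude. For $Q_s\ll|k|\ll R$ and $N_c=3$ we have
$\hat h\simeq7h/16$, and the relative correction is $-7Q_0^2/4R^2$. It contains
no power of $|k|/R$, and it lacks the logarithm in the $Q_s^2/R^2$ of the terms
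that have cancelled. Moreover, the harmonic $L_2$, which vanishes for a soft
target, measures the effect of the tail on the unpolarised cross section. To this
order,
\begin{equation}
\av W-2R^4L_2=f+H_1/R^2\;\ge\;f .
\end{equation}
Small-$x$ evolution can make the tail harder than Coulombic, and the remainder
may then exceed the twist terms that cancel. In that case $L_2$ provides an
experimental check on its size.

Like the calculation of ref.\cite{FR}, ours is at leading order in the hard
process and omits the quark-initiated channel. Radiative corrections
\cite{TABM} are not covered by our results. In particular, soft emission from the
jets generates azimuthal harmonics at leading power \cite{HXYZ}, and it must be
included before comparing with data.

In summary, the amplitude for massless direct photoproduction of dijets is
holomorphic in the relative jet momentum, apart from events in which both partons
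scatter through the hard scale. To all orders in the twist expansion, the
$\cos(4\phi-2\phi_k-2\psi)$ harmonic is given by its leading-twist value,
eq.(\ref{main}), and each higher harmonic of the polarised term is a single
power, eq.(\ref{single}). The unpolarised gluon distribution is bounded on both
sides by measured quantities, eqs.(\ref{bracket}) and (\ref{alt}). For a target
with a power tail these statements hold with the explicit remainders of
eqs.(\ref{res1}) and (\ref{res2}), whose leading effect in the
McLerran-Venugopalan model is given by eq.(\ref{tail}).

\end{document}
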